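\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{{\bf E}}
\newcommand{\Cum}{\mathrm{Cum}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\stmt}[1]{\vskip 0.3cm\noindent{\bf #1.}}
\newcommand{\prf}[1]{\vskip 0.2cm\noindent{\it #1.}}
\newcommand{\fin}{\hfill$\Box$\vskip 0.2cm}

\begin{document}

\title{On One-Edge Equations and Cumulants of Erd\H os--R\'enyi Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khorunzhiy showed that the normalized cumulants of the numbers of walks and closed walks over the Erd\H os--R\'enyi graph converge for constant and for vanishing edge probabilities. We give a short proof. Averaging over a single edge produces a linear recursion, and one induction gives convergence in all three asymptotic regimes.

When the mean degree diverges, the recursion reduces to the Lagrange equation, so the limits are found without counting trees. We also recover the description of the limits by diagrams, and correct it for closed walks in the dilute regime.
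\end{abstract}

\section{Introduction}

It has been known since the work of 't~Hooft \cite{H} that maps are enumerated by the coefficients of the expansion
\begin{equation}\label{cum}
\log \E\, e^{tV}=\sum_{k\ge1}\frac{t^k}{k!}\,\Cum_k(V),
\end{equation}
where $V$ is the trace of a power of a large Gaussian hermitian matrix. The leading terms can also be reached without diagrams. Integration by parts in one matrix entry gives the Schwinger--Dyson equations, which determine these terms recursively (see \cite{GM}).

Khorunzhiy \cite{K} considered \eqref{cum} for the variables
\begin{equation}
X=\Tr A^q\qquad\hbox{and}\qquad Y=\sum_{i,j=1}^n (A^q)_{ij},\qquad q\ge2,
\end{equation}
where $A$ is the adjacency matrix of the Erd\H os--R\'enyi graph with $n$ vertices and edge probability $p=c/n$. He distinguished the {\it full} regime ($p$ constant), the {\it dilute} regime ($1\ll c\ll n$) and the {\it sparse} regime ($c$ constant), labeled by $\omega=1,2,3$. His main result is the existence of the limits
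\begin{equation}\label{main}
F_k^{(q)}(\omega)=\lim_{n\to\infty}\frac1{pn^2}\,\Cum_k\big(c^{1-q}\,Y\big),\qquad k\ge1,
\end{equation}
and of their analogs for $X$, together with a description of the leading diagrams \cite[Theorems 4.1, 4.2 and their corollaries]{K}.

The proof in \cite{K} expands $\Cum_k$ into mixed cumulants, writes these as sums over set partitions, discards the non-connected diagrams, and looks for the dominant diagrams in each regime. The values of the limits then require a separate enumeration. This is done in \cite{K} by a recurrence and a differential equation, and in \cite{K2,K3} by Pr\"ufer codes. The usual treatment of cumulants of subgraph counts \cite{FMN,JLR} starts from the same expansion. An earlier graphical expansion of the sparse models is due to Coulomb and Bauer \cite{CB}.

In the present paper these steps are replaced by one identity, obtained by averaging over one edge. It expresses a correlation function through correlation functions of lower order in $t$ or with fewer edges. To pass to the limit for $Y$, we only need to know that a walk through a given edge brings at most $q-1$ new edges, and no more new vertices than new edges. If $c\to\infty$, the identity becomes a scalar equation that gives $F_k^{(q)}$ in closed form. Diagrams appear only afterwards, to recover the form in which the theorems of \cite{K} are stated.

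The identity itself is of a classical kind. It is a form of the Kirkwood--Salsburg equations of Gallavotti and Miracle-Sol\'e \cite{GMS}, for the lattice gas whose sites are the edges; this view of random graphs is used in \cite{Y}. For dense exponential random graphs, the conditional law of one edge is known to lead to a mean-field equation \cite{BBS,CD}, which is our scalar equation with constant $p$. The value of $F_k^{(q)}(2)$, and a formula for weighted trees of the same form as our $F_k^{(q)}(1)$, are due to \cite{K2}. Our contribution is to read the one-edge equations order by order in $t$, where they give the whole theorem with no contraction or concentration estimate.

One part of \cite[Theorem 4.2]{K} is false as printed: the statements on $X$ do not hold throughout the dilute regime. We give counterexamples, corrected statements, and an asymptotic formula valid whenever $p\to0$. For the covariances of traces, transitions at $c=n^{1/j}$ were found by Zhu and Zhu \cite{ZZ}.

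Section 2 contains the one-edge equations. In Section 3 we prove that the limits exist and compute them. In Section 4 we identify the leading diagrams, and Section 5 is a summary.

\section{Erd\H os--R\'enyi models and one-edge equations}

Let $a_e$ be independent Bernoulli variables with mean $p$, indexed by the edges of the complete graph on $\{1,\dots,n\}$. For a set of edges $S$ put $a_S=\prod_{e\in S}a_e$. The vertices of $S$ are the endpoints of its edges.

A {\it walk} is a sequence of vertices $w=(i_0,\dots,i_q)$ in which consecutive terms differ. In the $X$-model we also require $i_q=i_0$. In set operations, $w$ stands for the set of its edges, so $|w|$ is the number of distinct edges. Since $a_e^2=a_e$, both $X$ and $Y$ have the form $V=\sum_w a_w$.

\subsection{Correlation functions}

Given a normalizing factor $g=g_n>0$, define for small $t$
\begin{equation}
r(S)=\frac{\E\{a_S\,e^{tgV}\}}{p^{|S|}\,\E\, e^{tgV}}=\sum_{k\ge0}r_k(S)\,\frac{t^k}{k!}.
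\end{equation}
Then $r(\emptyset)=1$, and $r(S)$ is invariant under permutations of the vertices. Differentiating \eqref{cum}, we get
\begin{equation}\label{cumr}
\Cum_k(gV)=g\sum_w p^{|w|}\,r_{k-1}(w).
\end{equation}
We also use the function
\begin{equation}
\psi(z)=\frac{e^z}{1-p+pe^z}=\sum_{j\ge0}\psi_j\,\frac{z^j}{j!}.
\end{equation}
Here $\psi_0=1$, and each $\psi_j$ is a polynomial in $p$ that equals $1$ at $p=0$.

\stmt{Lemma 2.1} {\it For every $e\in S$,
\begin{equation}\label{edge}
r(S)=\sum_{j\ge0}\psi_j\,\frac{t^j}{j!}\sum_{w_1,\dots,w_j\ni e} g^j\,p^{|T\setminus S|}\;r(T\setminus e),
\end{equation}
where $T=S\cup w_1\cup\dots\cup w_j$.}

\prf{Proof} Write $V=V_0+a_eD$, where $V_0$ and $D=\sum_{w\ni e}a_{w\setminus e}$ do not depend on $a_e$. If $\E_e$ denotes the average over $a_e$ alone, then
$$
\E_e\{a_e\,e^{tgV}\}=p\,e^{tg(V_0+D)}=p\,\psi(tgD)\;\E_e\,e^{tgV}.
$$
Hence $\E\{a_Se^{tgV}\}=p\,\E\{a_{S\setminus e}\,\psi(tgD)\,e^{tgV}\}$. Now expand $\psi$ and use the equality $a_{S\setminus e}D^j=\sum_{w_1,\dots,w_j\ni e}a_{T\setminus e}$. \fin

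\subsection{Weights of walks}

Two tuples $(w_1,\dots,w_j)$ have the same {\it type over $S$} if they differ by a permutation of $\{1,\dots,n\}$ that fixes the vertices of $S$. For given $S$ and $j$, the list of types is finite and does not depend on $n$ once $n$ is large.

Call a vertex or an edge {\it new} if it does not belong to $S$. A type with $u$ new vertices and $s$ new edges has $n^u(1+o(1))$ members, and we call $g^jn^up^s$ its {\it weight}. The weight of a tuple is the product of the weights of the single walks $w_i$ over $S\cup w_1\cup\dots\cup w_{i-1}$. So it is enough to examine one walk.

\stmt{Lemma 2.2} {\it Let a walk $w$ have an edge in common with $S$.

a) We have $u\le s\le q-1$.

b) If $w$ is closed and $u=s$, then $2s\le q-2$. In the case of equality, $w$ is a tree and crosses each of its edges twice.}

\prf{Proof} Clearly $s\le q-1$. Contract all vertices of $S$ to one point. The $s$ new edges then form a connected multigraph on $u+1$ vertices, so $u\le s$.

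If $u=s$, this multigraph is a tree, and a closed walk crosses each new edge an even number of times. The edges that a closed walk crosses an odd number of times form a graph with even degrees, so there cannot be exactly one or two of them. Therefore $w$ makes at least two steps in $S$, which gives $2s\le q-2$. If equality holds, it makes exactly two, both along the same edge. Then $w$ has $s+1$ edges and at least $s+2$ vertices, so it is a tree. \fin

\section{Limits of the cumulants}

\subsection{Asymptotic behavior of cumulants}

We put $L=(q-1)k+1$ and $m=\lfloor q/2\rfloor$. In limiting expressions, $\psi$ is taken at the limiting value of $p$. Thus $\psi(z)=e^z$ in the dilute and sparse regimes.

\stmt{Theorem 3.1} {\it The limits \eqref{main} exist in all three regimes. For $\omega=1,2$,
\begin{equation}\label{lag}
\sum_{k\ge1}F_k^{(q)}(\omega)\,\frac{t^{k-1}}{(k-1)!}=h^q,\qquad\hbox{where}\quad h=\psi\big(2qt\,h^{q-1}\big).
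\end{equation}
Explicitly,}
\begin{equation}\label{expl}
F_k^{(q)}(1)=\frac{2^{k-1}q^k}{L}\,\frac{d^{k-1}}{dz^{k-1}}\,\psi(z)^L\Big|_{z=0},
\qquad F_k^{(q)}(2)=2^{k-1}q^kL^{k-2}.
\end{equation}

The equation in \eqref{lag} determines the power series $h(t)$ uniquely. For $\omega=2$ and $H(z)=h(z/2)$, it is the Lagrange (or P\'olya) equation $H=\exp(qzH^{q-1})$ of \cite[Lemma 5.3]{K}.

\stmt{Theorem 3.2} {\it The cumulants of $X$ behave as follows.

A) Let $q\ge3$ and $g=n^{2-q}p^{1-q}$. In the full regime, and in the dilute regime with $c^{q-m}/n\to\infty$, we have $(pn^2)^{-1}\Cum_k(gX)\to F_k^{(q)}(\omega)$.

B) Let $q=2m$ and $g=c^{1-m}$. Then $(pn^2)^{-1}\Cum_k(gX)$ converges in the sparse regime, and in the dilute regime with $c^m/n\to0$. In the latter case the limit is $C_m^k\,F_k^{(m)}(2)$, where $C_m=\frac1{m+1}\binom{2m}{m}$ and $F_k^{(m)}(2)$ is given by \eqref{expl}.

C) If $q$ is odd, then $\Cum_k(X)$ converges in the sparse regime.}

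\vskip 0.3cm
For $q=2$ we have $X=2\sum_e a_e$, so $\Cum_k(X)=2^k\binom n2\,p\,\psi_{k-1}$ for all $n$ and $p$. The rest of the dilute regime is treated in Theorem 4.1.

\subsection{Proof of Theorems 3.1 and 3.2}

\prf{Proof of Theorem 3.1} Take $g=c^{1-q}$. A walk that has an edge in common with $S$ has weight
\begin{equation}\label{wY}
g\,n^up^s=(1/c)^{\,q-1-u}\;p^{\,s-u}.
\end{equation}
Both exponents are non-negative by Lemma 2.2a, and $1/c$ and $p$ converge in each regime. Hence the weights of all tuples in \eqref{edge} converge.

Take the coefficient of $t^k/k!$ in \eqref{edge} and group the tuples by type:
\begin{equation}\label{rec}
r_k(S)=r_k(S\setminus e)+\sum_{j=1}^k\binom kj\psi_j\sum_{\rm types}(1+o(1))\,g^jn^up^s\;r_{k-j}(T\setminus e).
\end{equation}
The number of terms does not depend on $n$. By induction on $k$, and for fixed $k$ on $|S|$, every $r_k(S)$ has a limit.

By symmetry, the sum in \eqref{cumr} is $n(n-1)$ times the sum over the walks with $i_0=1$, $i_1=2$. Grouping these by their type over the edge $\{1,2\}$, we get
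\begin{equation}\label{first}
\frac1{pn^2}\,\Cum_k(gV)=\sum_{\rm types}(1+o(1))\,g\,n^up^s\;r_{k-1}(w).
\end{equation}
Each term converges, so the limits \eqref{main} exist.

Now let $c\to\infty$. The weight \eqref{wY} tends to $0$ unless $u=s=q-1$, in which case it equals $1$. Such a walk through $e$ is a path whose vertices, other than the ends of $e$, are all new. Its type is fixed by the step at which it crosses $e$ and by the direction of this step. Thus $(2q)^j$ types of $j$-tuples survive in \eqref{rec}, and each has $|T\setminus e|=|S|-1+(q-1)j$. Since
$$
\sum_{j\ge0}\psi_j\,\frac{(2qt)^j}{j!}\,h^{|S|-1+(q-1)j}=h^{|S|-1}\,\psi(2qt\,h^{q-1})=h^{|S|},
$$
the series $h^{|S|}$ solve the limiting recursion. This recursion and $r(\emptyset)=1$ determine the limits, so $r(S)\to h^{|S|}$ coefficientwise. In \eqref{first} one type survives, and it has $q$ edges. This proves \eqref{lag}.

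Finally, $z=2qt\,h^{q-1}$ satisfies $z=t\phi(z)$ with $\phi=2q\,\psi^{q-1}$, and $h^q=\psi(z)^q$. The Lagrange inversion formula \cite[Section 5.4]{S} states that $[t^j]f(z)=j^{-1}[z^{j-1}]f'\phi^j$ for $j\ge1$ and any power series $f$. For $k\ge2$ it gives
$$
[t^{k-1}]\,h^q=\frac{q\,(2q)^{k-1}}{k-1}\,[z^{k-2}]\,\psi'\psi^{L-1}=\frac{q\,(2q)^{k-1}}{L}\,[z^{k-1}]\,\psi^L .
$$
Together with $F_1^{(q)}=h(0)^q=1$, this is \eqref{expl}. \fin

\prf{Proof of Theorem 3.2} Relations \eqref{rec} and \eqref{first} hold for any $g$, so only the weight of one walk has to be recomputed. By Lemma 2.2, either $u=s\le m-1$ or $u<s\le q-1$.

A) In the first case the weight is at most $nc^{m-q}$, which tends to $0$; in the full regime this follows from $q-m\ge2$. In the second case it is $(1/c)^{q-2-u}p^{s-u-1}$. This tends to $0$ unless $u=q-2$ and $s=q-1$, when it equals $1$. The surviving walks are the $q$-cycles through $e$ whose other vertices are new. They form $2q$ types with $q-1$ new edges each, so the limit is the same as for $Y$.

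B) In the first case the weight is $(1/c)^{m-1-s}$. In the second it is $O(c^m/n)$ and tends to $0$. Hence the limits exist. If $c\to\infty$, only $u=s=m-1$ survives. By Lemma 2.2b, the walk then crosses twice each edge of a tree with $m$ edges. Up to relabeling there are $C_m$ such walks, one for each rooted plane tree, and $e$ can be placed on each of them in $2m$ ways. As above, $r(S)\to h^{|S|}$, now with $h=\exp(2mC_mt\,h^{m-1})$, and the limits in \eqref{first} are generated by $C_mh^m$. Comparison with \eqref{lag} gives the stated value.

C) Take $g=1$. The weights $c^up^{s-u}$ converge, and so does every $r_k(S)$. Group the walks in \eqref{cumr} by their type over $\emptyset$. A closed walk of odd length contains a cycle, so again $u\le s$, and each type gives a convergent term. \fin

\subsection{Central Limit Theorem}

In the situations of Theorem 3.1 and Theorem 3.2A,B, the $k$-th cumulant of $g(V-\E V)/\sqrt{pn^2}$ is $O((pn^2)^{1-k/2})$ for $k\ge2$. Since $pn^2\to\infty$, this variable converges in law to a centered Gaussian one, whose variance is the limit obtained for $k=2$. This is the deduction made in \cite[Theorem 4.3]{K}.

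\section{Leading diagrams}

We now express the limits as sums over diagrams, as in \cite{K}. A {\it diagram} $\delta$ is a type over $\emptyset$ of a tuple $(w_1,\dots,w_k)$. Its graph is $w_1\cup\dots\cup w_k$, with $v$ vertices and $l$ edges. Two walks are {\it linked} if they are joined by a chain of walks of the tuple in which neighbors share an edge. The diagram is {\it connected} if all its walks are linked.

A connected diagram can be built from the first edge of $w_1$ by adding the walks one at a time, starting with $w_1$, so that each shares an edge with what precedes it. Thus
\begin{equation}\label{incr}
v=2+\sum_{i=1}^k u_i,\qquad l=1+\sum_{i=1}^k s_i,
\end{equation}
where each pair $(u_i,s_i)$ obeys Lemma 2.2.

We call a connected diagram {\it tree-like} if $v=(q-1)k+2$ in the $Y$-model, or $v=(q-2)k+2$ in the $X$-model with $q\ge3$. This means that every walk is a path, respectively a cycle, glued along one edge, with all its other vertices new. These are the diagrams with $k-1$ arcs of \cite{K}. The coefficient assigned to them there is
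$$
W(\delta)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\,\log\E\exp\Big(\sum_{i=1}^k t_i\,a_{w_i}\Big)\Big|_{t_1=\dots=t_k=0}.
$$
The diagrams of \cite{K} record only the coincidences of edges, with their orientations. Each leading diagram below has the largest number of vertices that these coincidences allow, so the two conventions agree on them.

\stmt{Theorem 4.1} {\it A) In the full regime, with $q\ge3$ in the $X$-model,
\begin{equation}\label{full}
\Cum_k(V)=n^{v}\Big(\sum_{\delta\ \text{\rm tree-like}}W(\delta)+o(1)\Big),
\end{equation}
where $v$ is the number of vertices of a tree-like diagram.

B) In both models, whenever $p\to0$,
\begin{equation}\label{small}
\Cum_k(V)=(1+o(1))\sum_{\delta\ {\rm connected}}n^{v}p^{\,l}.
\end{equation}

C) The sum in \eqref{small} can be restricted to the following graphs.
\begin{itemize}
\item For $Y$: all trees in the sparse regime, and these have $1\le l\le(q-1)k+1$; trees with $l=(q-1)k+1$ in the dilute regime.
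\item For $X$ under the conditions of Theorem 3.2B: the same, with $m$ in place of $q$.
\item For $X$ with odd $q$: all graphs with exactly one cycle in the sparse regime, and these have $3\le l\le l_k=\max\{q,(m-1)k+3\}$; those with $l=l_k$ in the dilute regime with $c^{q-1}/n\to0$. In the last case $c^{-l_k}\Cum_k(X)$ has a positive limit.
\end{itemize}}

\prf{Proof} A) In a tree-like diagram, each edge $f$ is brought by one walk, and some number $j(f)$ of further walks are glued to it. Give $f$ the factor $\psi_{j(f)}$. A walk can be glued to an edge in $2q$ ways, and it brings $q-1$ edges on which the construction continues. So the exponential generating function of the structures growing from one edge satisfies the equation of $h$. By \eqref{lag}, $F_k^{(q)}(1)=\sum_\delta\prod_f\psi_{j(f)}$. Since $pn^2g^{-k}=n^vp^L$, it remains to check that $W(\delta)=p^L\prod_f\psi_{j(f)}$.

Replace $tgV$ by $\sum_{i\ge2}t_ia_{w_i}$. Then $W(\delta)$ is the coefficient of $t_2\cdots t_k$ in $p^q\,r(w_1)$. Lemma 2.1 holds with the same proof, with the sums restricted to $w_2,\dots,w_k$ and the factor $t_i$ in place of $tg$. Apply it repeatedly until the edge set is empty, keeping the terms that use each walk once. A walk cannot be used before the one to which it is glued. Hence each edge $f$ enters the set once, and the $j(f)$ walks glued to it must all be used when it is removed. The result is $p^{L-q}\prod_f\psi_{j(f)}$, as required.

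B) Take $g=1$. Say that a tuple is {\it attached} to $S$ if each of its walks shares an edge with $S$ or is linked to one that does. Let $\sigma_k(S)$ be the sum of $p^{|(w_1\cup\dots\cup w_k)\setminus S|}$ over the $k$-tuples attached to $S$. We claim that
\begin{equation}\label{att}
r_k(S)=(1+O(p))\,\sigma_k(S),
\end{equation}
with a constant that depends on $q$, $k$ and $|S|$ only. This is clear for $S=\emptyset$, and we use the same induction as before.

Take the coefficient of $t^k/k!$ in \eqref{edge}, and regard $\binom kj$ as the choice of a set $J\subset\{1,\dots,k\}$. Replacing $\psi_j$ by $1$ and $r$ by $\sigma$ on the right costs a factor $1+O(p)$, since the resulting terms are non-negative. We obtain a sum over $J$ and over $k$-tuples, in which the walks indexed by $J$ contain $e$ and the others are attached to $T\setminus e$. Every such tuple is attached to $S$. Conversely, a tuple attached to $S$ occurs for $J=\{i: e\in w_i\}$, with the same power of $p$ as in $\sigma_k(S)$. If it occurs for another $J$, then $e$ is counted as a new edge of one of the other walks, which gives an extra factor $p$. This proves \eqref{att}, and \eqref{small} follows from \eqref{cumr}.

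C) By \eqref{incr}, a term of \eqref{small} multiplied by $g^k/(pn^2)$ is the product of the weights of $k$ successive walks. These weights were found in Section 3. In the sparse regime the product has a non-zero limit exactly when $u_i=s_i$ for all $i$, that is, when $v=l+1$. In the dilute regime each $s_i$ must in addition equal $q-1$ for $Y$, or $m-1$ for $X$. This proves the first two items.

Let $q=2m+1$. Each walk contains a cycle, so $x=l-v\ge0$, and the term is $c^{\,l}n^{-x}$. If $x=0$, the graph has one cycle, of length $\lambda$ say. For each walk, the edges crossed an odd number of times must form this cycle. Hence $3\le\lambda\le q$ and
$$
l\le\lambda+k(q-\lambda)/2\le l_k .
$$
The value $l_k$ is attained by a $q$-cycle, or by a triangle with $m-1$ separate pendant edges for each walk. This settles the sparse regime.

If $x\ge1$, then by \eqref{incr} at most $x+1$ walks have $u_i<s_i$. Lemma 2.2 gives
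$$
l\le1+(m-1)k+(m+1)(x+1)\le l_k+(q-1)x .
$$
In the dilute regime such a term is at most $c^{\,l_k}(c^{q-1}/n)^x=o(c^{\,l_k})$. \fin

\prf{Remark} All terms of \eqref{small} are positive. This shows that the dilute statements on $X$ in \cite[(4.6), (4.7), (4.11), (4.12)]{K} have to be corrected. For $q\ge3$, a tree-like diagram of $k$ cycles contributes $cn\,(c^{q-1}/n)^k$.

For $q=2m\ge4$, this is $(c^m/n)^k$ times the order $nc^{(m-1)k+1}$ stated in \cite{K}. So trees give the leading term only if $c^m/n\to0$.

For odd $q$, it is $(c^{q-1}/n)^{k-1}$ times the stated order $c^q$. Moreover, $l_k>q$ when $q\ge5$ and $k\ge3$, and then $c^{-q}\Cum_k(X)\to\infty$ in the whole dilute regime. For $k=1$, relation \eqref{small} gives $\E X=(1+o(1))c^q$ throughout that regime, in agreement with \cite{K}. The Central Limit Theorem for odd $q$ remains true in the dilute regime with $c^{q-1}/n\to0$, because $l_2=q$ and $l_k<kq/2$ for $k\ge3$. Finally, the range of $l$ in \cite[(4.9)]{K} should read $3\le l\le l_k$.

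\section{Summary}

Averaging over one edge gives the linear equations \eqref{edge} for the correlation functions of both Erd\H os--R\'enyi matrix models. These equations are triangular with respect to the order in $t$ and the number of edges. Convergence of all cumulants therefore reduces to convergence of the weight $gn^up^s$ of a single walk.

For $Y$ in the full and dilute regimes, the correlation functions factorize in the limit and the equations reduce to $h=\psi(2qt\,h^{q-1})$. The same argument applies to $X$ with different weights, and iterating the equations produces the diagram sums of \cite{K}. As in \cite{K}, the results concern each cumulant separately, and we make no claim about the limit of the free energy at a fixed $t\ne0$.

\end{document}
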